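\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[prop]{Example}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Elliptic Macdonald polynomials at roots of unity]
{Elliptic Macdonald polynomials at roots of unity and the elliptic Spin Sutherland Model}
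\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Spin Sutherland Model with twisted boundary conditions is diagonalized in terms of the spinless Ruijsenaars Model. When the two Macdonald parameters approach an $N$th root of unity, the Ruijsenaars operators degenerate into a maximal commutative algebra of differential operators. This algebra contains the spin Hamiltonian and deforms the Gelfand-Zetlin algebra of the Yangian $Y(\gl_N)$. The elliptic Macdonald polynomials have finite limits which, continued in the nome, form a complete orthogonal eigenbasis for every positive coupling and every real nome.
\end{abstract}

\maketitle

\section{Introduction}

In 1993 Bernard, Gaudin, Haldane and Pasquier \cite{BGHP} showed that the trigonometric Spin Sutherland Model has a Yangian symmetry. Takemura and Uglov \cite{TU} used the Gelfand-Zetlin algebra of this Yangian to select an orthogonal eigenbasis. Uglov \cite{U1,U2} then identified this basis with the Jack($\gl_N$) polynomials, the limits of Macdonald polynomials at an $N$th root of unity. A model of particles with $N$ spin states is thus contained in a relativistic model without spin.

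Both models have elliptic versions. On the spinless side one has the commuting operators of Ruijsenaars \cite{R}. Their eigenfunctions, the {\em elliptic Macdonald polynomials}, were constructed by Langmann, Noumi and Shiraishi \cite{LNS}. On the spin side one has the model that underlies the Inozemtsev chain \cite{I}. Here no Yangian symmetry is known. Commuting Hamiltonians for the periodic model were obtained by Chalykh \cite{C} from the elliptic Dunkl operators of \cite{BFV}, by the method of \cite{EFMV}. Twisted boundary conditions for long-range spin interactions go back to Fukui and Kawakami \cite{FK}; for the classical elliptic case see Polychronakos \cite{P}.

The subject of this article is the elliptic form of Uglov's correspondence. The spin model that appears is twisted by the matrix whose eigenvalues are the $N$th roots of unity. The trigonometric proof rests on the Yangian and on Gram-Schmidt orthogonalization in the dominance order, and neither is available here. Even the existence of the limit is in question: the recursion for elliptic Macdonald polynomials divides by differences of eigenvalues which vanish at the root of unity.

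First, we expand the Ruijsenaars operators at the root of unity. We show that a rescaling of their generating function has a finite limit (Theorem \ref{t:limit}). In each weight subspace this gives $n$ commuting differential operators, where $n$ is the number of particles. The algebra they generate contains the spin Hamiltonian (Theorem \ref{t:H}) and is maximal commutative. In the trigonometric limit it becomes the Gelfand-Zetlin algebra.

Next, we deduce that the elliptic Macdonald polynomials have no pole in Uglov's limit, and that their limits are eigenvectors of this algebra (Theorem \ref{t:P}). These limits are power series in the nome. We prove that they converge, continue analytically to all real values of the nome, and form an orthogonal basis of the Hilbert space (Theorem \ref{t:basis}). For the scalar Sutherland Model this type of perturbation theory is due to Komori and Takemura \cite{KT}.

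Leaving some spin states unoccupied, we obtain the eigenbasis for every twist of finite order with distinct eigenvalues. Such twists are dense, and the energy levels for any other twist, the periodic one included, are limits of ours (Proposition \ref{p:twist}). We do not obtain a closed formula for the coefficients of the eigenfunctions, and the periodic model is reached only through this further limit.

\section{The elliptic Spin Sutherland Model}

Fix positive real numbers $\beta,L,\ell$ and a diagonal unitary matrix $G$ acting on a finite-dimensional spin space $V$. Let $G_i$ be its action on the $i$th factor of $V^{\otimes n}$, and let $P_{ij}$ be the permutation of two factors. The Hamiltonian is
\begin{equation}\label{eq:Hbar}
\overline H=-\frac12\sum_{i=1}^n\frac{\p^2}{\p y_i^2}
+\sum_{i<j}\sum_{m\in\Z}\beta\,(\beta+G_i^{-m}P_{ij}G_i^{m})\,h(y_i-y_j+mL),
\end{equation}
where $h(y)=(\pi/\ell)^2\sinh^{-2}(\pi y/\ell)$. A wave function takes values in $V^{\otimes n}$. It is antisymmetric under simultaneous permutations of coordinates and spins, and is multiplied by $G_i$ under $y_i\mapsto y_i+L$. For $G=1$ the sum over $m$ gives the Weierstrass function with periods $L$ and $\sqrt{-1}\,\ell$, up to a constant, and $\ell\to\infty$ gives the model of \cite{U1}.

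Until Section \ref{s:twist} we take $V=\C^N$ with basis $v_a$ $(a\in\Z/N\Z)$, and set
\[
\om=e^{2\pi\sqrt{-1}/N},\qquad Gv_a=\om^av_a,\qquad \ka=N\beta,\qquad\gamma=N\beta+1 .
\]

\subsection{Notations}
For $|p|<1$ put $\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$. A prime, or a superscript $(l)$ on a function, denotes differentiation by $x\,d/dx$. Let $\zeta=\theta'/\theta-\frac12$, so that
\begin{equation}\label{eq:zeta}
\zeta(x)=\frac{x+1}{2(x-1)}-\sum_{m\ge1}\frac{p^m}{1-p^m}(x^m-x^{-m})\qquad(|p|<|x|<|p|^{-1}).
\end{equation}
For $c\in\Z/N\Z$ put $\zeta_c(x)=N^{-1}\sum_{m=0}^{N-1}\om^{-mc}\zeta(\om^mx)$. Then $\zeta=\sum_c\zeta_c$, $\zeta_0(x)=\zeta(x^N;p^N)$ and
\[
\zeta_c(\om x)=\om^c\zeta_c(x),\qquad \zeta_c(x^{-1})=-\zeta_{-c}(x),\qquad \zeta_c(px)=\zeta_c(x)-[c=0].
\]
Here $[S]$ is $1$ or $0$ according as $S$ is true or false. The poles of $\zeta_c$ lie in $\om^{\Z}p^{\Z}$, and its principal part at $x=1$ is $1/(N\log x)$.

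\begin{lemma}\label{l:ell}
For $c\ne0$ the function $\zeta_c\zeta_{-c}+N^{-1}\zeta_0'$ does not depend on $x$.
\end{lemma}
\begin{proof}
Let $p\ne0$. The function is invariant under $x\mapsto\om x,\ px,\ x^{-1}$. The double poles at $x=1$ cancel, and evenness excludes a simple pole. So it is an elliptic function without poles. The case $p=0$ follows by continuity.
\end{proof}

We use variables $x_1,\dots,x_n$, and write $x_{ij}=x_i/x_j$ and $\p_i=x_i\p/\p x_i$. Let $T_i$ be the substitution $x_i\mapsto\om x_i$. An element $\ba=(a_1,\dots,a_n)$ of $(\Z/N\Z)^n$ is called a {\em colouring}. Its {\em weight} is $\bn=(n_a)$, where $n_a=\#\{i\mid a_i=a\}$. Let $E_\ba$ be the projection onto the functions on which each $T_i$ acts by $\om^{a_i}$. Let $E_\bn$ be the sum of the $E_\ba$ of weight $\bn$. Multiplication by $\zeta_c^{(l)}(x_{ij})$ adds $c$ to $a_i$ and subtracts $c$ from $a_j$.

\subsection{The space of states and the gauge transformation}
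Put
\[
x_j=e^{2\pi\sqrt{-1}\,y_j/NL},\qquad p=e^{-2\pi\ell/NL},\qquad
W_p=\prod_{i<j}|\theta(x_{ij}^N;p^N)|^{\beta}.
\]
To a skew-symmetric scalar function $f$ on the torus $\T^n=\{|x_i|=1\}$ we attach the wave function
\begin{equation}\label{eq:psi}
\psi=W_p\sum_\ba (E_\ba f)\;v_{a_1}\otimes\dots\otimes v_{a_n}.
\end{equation}
This identifies the space of states with the Hilbert space $\cH_p$ of skew-symmetric functions with the scalar product $\langle f,g\rangle_p=\int_{\T^n}\bar fg\,W_p^2$. The space $\cH_p$ makes sense for all $p\in(-1,1)$. It contains the space $A$ of skew-symmetric Laurent polynomials as a dense subspace.

The operators
\[
\nabla_i=\p_i+\ka\sum_{j\ne i}\zeta_0(x_{ij})
\]
commute with each other and with all $T_j$. For real $p$ we have $\nabla_i=W_p^{-1}\p_iW_p$. Define
\begin{equation}\label{eq:H}
H=\sum_{i=1}^n\nabla_i^2+2\ka\sum_{i<j}\Big(\beta\,\zeta_0'(x_{ij})+\sum_\ba\zeta'_{a_j-a_i}(x_{ij})E_\ba\Big).
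\end{equation}
The last term exchanges $a_i$ and $a_j$, so $H$ commutes with each $E_\bn$.

\begin{lemma}\label{l:gauge}
Under \eqref{eq:psi} the operator $\frac{N^2L^2}{2\pi^2}\overline H$ corresponds to $H$, up to an additive constant in each weight subspace.
\end{lemma}
\begin{proof}
With $x=e^{2\pi\sqrt{-1}\,y/NL}$ we have
\[
\zeta_c'(x)=\frac{NL^2}{4\pi^2}\sum_{m\in\Z}\om^{-mc}h(y+mL)+[c=0]\cdot\mathrm{const}.
\]
Indeed, both sides have the period $\sqrt{-1}\,\ell$, are multiplied by $\om^c$ under $y\mapsto y+L$, and have the same principal parts. On $v_{a_1}\otimes\dots\otimes v_{a_n}$ the operator $G_i^{-m}P_{ij}G_i^m$ acts as $\om^{-m(a_j-a_i)}P_{ij}$. Substitution into \eqref{eq:Hbar} gives \eqref{eq:H}.
\end{proof}

\section{Elliptic Macdonald polynomials and Jack($\gl_N$) polynomials}

We collect here the known results that will be used.

\subsection{The Ruijsenaars operators}
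Let $T_{q,I}$ multiply each $x_i$ with $i\in I$ by $q$. The operators
\[
D_r=t^{r(r-1)/2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{\theta(tx_{ij})}{\theta(x_{ij})}\;T_{q,I}\qquad(r=0,\dots,n)
\]
commute pairwise \cite{R}. Their Taylor coefficients in $p$ preserve the ring $\Lambda$ of symmetric Laurent polynomials \cite[Section 2.2]{LNS}.

Throughout, $\la$ and $\mu$ are non-increasing sequences of $n$ integers. At $p=0$ the Macdonald Laurent polynomial $P_\la(q,t)=m_\la+(\text{lower terms})$ is an eigenvector of $D_r$. Its eigenvalue is the $r$th elementary symmetric function of the $q^{\la_i}t^{n-i}$ \cite{M}.

\begin{prop}[{\cite[Section 2.2]{LNS}}]\label{p:LNS}
Suppose $0<|q|,|t|<1$. For each $\la$ there is a unique joint eigenvector $\cP_\la(q,t)\in\Lambda[[p]]$ of the $D_r$ which equals $P_\la(q,t)$ at $p=0$ and in which $m_\la$ has the coefficient $1$.
\end{prop}

From now on we put
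\begin{equation}\label{eq:qt}
q=\om e^{\ep},\qquad t=\om e^{\gamma\ep}.
\end{equation}
Proposition \ref{p:LNS} applies for $\ep<0$. The coefficients of $\cP_\la(q,t)$ are found recursively, by division by differences of Macdonald eigenvalues. Each is therefore meromorphic at $\ep=0$, and we identify it with its Laurent series.

\subsection{Jack($\gl_N$) polynomials}
With $\la$ we associate
\[
k_i=\la_i+1-i,\qquad \eta_i=k_i+\ka\Big(\frac{n+1}2-i\Big).
\]
The {\em weight} of $\la$ is the weight of the colouring $(k_i\bmod N)$. The $\eta_i$ decrease strictly, so the set $\{\eta_i\}$ determines $\la$. Put
\[
\Delta_p=(x_1\cdots x_n)^{1-n}\prod_{i<j}x_i\,\theta(x_j/x_i).
\]
The ratio $\Delta_p/\Delta_0$ is invertible in $\Lambda[[p]]$. Hence multiplication by $\Delta_p$ identifies $\Lambda[[p]]$ with $A[[p]]$.

\begin{prop}[{\cite[Sections 7, 8]{U1}}]\label{p:U}
The coefficients of $P_\la(q,t)$ are regular at $\ep=0$. Denote the limit by $P_\la^{(\gamma,N)}$. The polynomials $X_\la=\Delta_0P_\la^{(\gamma,N)}$ form a basis of $A$, orthogonal relative to $\langle\cdot,\cdot\rangle_0$.
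\end{prop}

In \cite{U1} this is stated for partitions. The general case follows on multiplying by a power of $x_1\cdots x_n$. The $X_\la$ form the Yangian Gelfand-Zetlin basis.

\section{The Ruijsenaars operators near a root of unity}

Let $\cD$ be the algebra generated by the $\p_i$, the $T_i$ and the meromorphic functions on $(\C^\times)^n$. The {\em order} of an element of $\cD$ is its degree in the $\p_i$. Its {\em symbol} is its part of top order, with $\p_i$ replaced by a central variable $\xi_i$. The {\em entries} of $Z\in\cD$ are $Z_{\bb\ba}=E_\bb ZE_\ba$, and those with $\bb=\ba$ are {\em diagonal}. For $X\in\cD[[\ep]]$ we denote the coefficient of $\ep^k$ by $X^{[k]}$.

All operators constructed below have coefficients that are polynomials in the $\zeta_c^{(l)}(x_{ij})$. So they may be evaluated at any $p$ with $|p|<1$, or expanded in powers of $p$.

\subsection{The expansion}
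Put $\varrho=q^{n-1}e^{\ka\ep(n-1)/2}$ and
\[
R(u)=\sum_{r=0}^n(-u)^rR_r,\qquad R_r=\varrho^{-r}\Delta_pD_r\Delta_p^{-1}.
\]
By Taylor expansion, the $R_r$ are commuting elements of $\cD[[\ep]]$. They commute with permutations of the variables and preserve $A[[\ep,p]]$. At $p=0$ we have
\begin{equation}\label{eq:eig0}
R(u)\,\Delta_0P_\la(q,t)=\prod_{i=1}^n\big(1-u\,\om^{k_i}e^{\ep\eta_i}\big)\cdot\Delta_0P_\la(q,t).
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{eq:R}
R(u)=\sum_{I}\ \prod_{i\in I}(-uT_i)\prod_{i\in I,\,j\notin I}F(x_{ij})\ \prod_{i\in I}e^{\ep\nabla_i},
\end{equation}
where $I$ runs through the subsets of $\{1,\dots,n\}$ and
\begin{equation}\label{eq:F}
\log F=\sum_{l\ge0}\frac{\ep^{l+1}}{(l+1)!}\Big((\gamma^{l+1}-1)\zeta^{(l)}-\ka\,\zeta_0^{(l)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $|I|=r$ the operator $T_{q,I}$ multiplies $\Delta_p$ by
\[
q^{(1-n)r+r(r-1)/2}\prod_{i\in I,\,j\notin I}\theta(qx_{ij})/\theta(x_{ij}).
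\]
Hence the coefficient of $T_{q,I}$ in $R_r$ is the product of $e^{-\ka\ep/2}\theta(tx_{ij})/\theta(qx_{ij})$ over $i\in I$, $j\notin I$. Write $T_{q,I}=\prod_{i\in I}T_ie^{\ep\p_i}$ and move the $T_i$ to the left. Each factor becomes $\exp\int_\ep^{\gamma\ep}\zeta(e^sx_{ij})\,ds$. Finally, since $\zeta_0(x^{-1})=-\zeta_0(x)$,
\[
\prod_{i\in I}e^{\ep\nabla_i}=\prod_{i\in I,\,j\notin I}\exp\Big(\ka\int_0^\ep\zeta_0(e^sx_{ij})\,ds\Big)\prod_{i\in I}e^{\ep\p_i}.\qedhere
\]
\end{proof}

In particular $F=1+\ep F_1+\ep^2F_2+\cdots$, where
\begin{equation}\label{eq:F12}
F_1=\ka\sum_{c\ne0}\zeta_c,\qquad F_2=\frac12F_1^2+\Big(\ka+\frac{\ka^2}2\Big)\zeta'-\frac\ka2\,\zeta_0'.
\end{equation}
It will be essential that the undifferentiated function $\zeta_0$ does not occur in \eqref{eq:F}.

\subsection{Factorization}
Let $\cA$ be the $\ep$-adic closure of $\C[R_1,\dots,R_n]$ in $\cD[[\ep]]$, and let $\mathfrak m=\cA\cap\ep\cD[[\ep]]$. We have
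\[
R^{[0]}(u)=\sum_\bn d_\bn(u)E_\bn,\qquad d_\bn(u)=\prod_a(1-u\om^a)^{n_a}.
\]
The polynomials $d_\bn$ are distinct, so $\cA/\mathfrak m=\bigoplus_\bn\C E_\bn$. The algebra $\cA$ is commutative and complete, and $\mathfrak m$ is nilpotent modulo any power of $\ep$. Therefore idempotents, and factorizations of monic polynomials into coprime monic factors, lift uniquely from $\cA/\mathfrak m$ to $\cA$ (Hensel's lemma).

Fix a weight $\bn$ and write $d=d_\bn$. Colourings $\ba,\bb$ will have the weight $\bn$ from now on. Let $\Pi\in\cA$ be the idempotent that lifts $E_\bn$. Apply Hensel's lemma to $u^nR(1/u)\Pi$ over $\Pi\cA$. This gives unique elements $e_{a,j}\in\Pi\mathfrak m$ $(1\le j\le n_a)$ such that, with $e_{a,0}=\Pi$,
\begin{equation}\label{eq:fact}
R(u)\Pi=\prod_a\ \sum_{j=0}^{n_a}(-u\om^a)^j(1-u\om^a)^{n_a-j}e_{a,j}.
\end{equation}
We put $e_{a,j}=0$ for $j>n_a$. Both $\Pi$ and the $e_{a,j}$ are limits of polynomials in the $R_r$ whose coefficients depend only on $N$ and $\bn$. So their coefficients in $\ep$ are polynomial in $\beta$.

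In terms of $g_a=-u\om^a/(1-u\om^a)$ the identity \eqref{eq:fact} reads
\begin{equation}\label{eq:fact2}
\frac{R(u)-d(u)}{d(u)}\,\Pi=\prod_a\Big(\Pi+\sum_{j\ge1}g_a^j\,e_{a,j}\Big)-\Pi .
\end{equation}

\subsection{The operators of the first order}
Put $M_a=e_{a,1}^{[1]}$. Then $M_a=E_\bn M_aE_\bn$.

\begin{prop}\label{p:M}
The diagonal entries of $M_a$ are $\sum_{i:\,a_i=a}\nabla_iE_\ba$. If $\bb$ is obtained from $\ba$ by exchanging $a_i\ne a_j$, then
\[
(M_a)_{\bb\ba}=\ka\big([b_i=a]-[b_j=a]\big)\,\zeta_{a_j-a_i}(x_{ij})E_\ba .
\]
All other entries vanish.
\end{prop}
\begin{proof}
Since $F_1(x^{-1})=-F_1(x)$, the sum of $F_1(x_{ij})$ over $i\in I$, $j\notin I$ equals the sum over $i\in I$, $j\ne i$. So \eqref{eq:R} gives
\begin{equation}\label{eq:R1}
\frac{E_\bb R^{[1]}(u)}{d(u)}=E_\bb\sum_{i=1}^ng_{b_i}\Big(\nabla_i+\sum_{j\ne i}F_1(x_{ij})\Big).
\end{equation}
Multiply \eqref{eq:fact2} by $E_\bb$ on the left and take the coefficient of $\ep$. The functions $g_a^j$ $(j\ge1)$ are linearly independent, so
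\[
E_\bb M_a=E_\bb\sum_{i:\,b_i=a}\Big(\nabla_i+\sum_{j\ne i}F_1(x_{ij})\Big)E_\bn .
\]
For $c\ne0$ the function $\zeta_c(x_{ij})$ preserves the weight of $\ba$ only if $c=a_j-a_i$. This gives the stated entries.
\end{proof}

Put $\xi_a(\ba)=\sum_{i:\,a_i=a}\xi_i$. The symbol of $M_a$ is $\sum_\ba\xi_a(\ba)E_\ba$.

\begin{lemma}\label{l:diag}
Let $Z=E_\bn ZE_\bn$ be a non-zero element of $\cD$ of order $m$. Suppose every $[Z,M_a]$ has order at most $m$. Then the symbol of $Z$ is diagonal. In particular $Z$ has a non-zero diagonal entry.
\end{lemma}
\begin{proof}
The entry $(\bb,\ba)$ of the symbol is annihilated by $\xi_a(\ba)-\xi_a(\bb)$ for all $a$. If $\bb\ne\ba$, one of these linear forms is not zero.
\end{proof}

\section{The commutative algebra of the spin model}

\subsection{Existence of the limit}
By construction $e_{a,j}=O(\ep)$. We will show that it vanishes to the order $j$. The argument estimates only the diagonal entries, and Lemma \ref{l:diag} then controls the others.

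Consider words in the following letters:
\begin{itemize}
\item $\nabla_i$, which has degree $1$ and {\em involves} the index $i$;
\item $\zeta_c^{(l)}(x_{ij})$ with $(c,l)\ne(0,0)$, which has degree $l+1$ and involves $i$ and $j$;
\item $T_i$, which has degree $0$ and involves no index.
\end{itemize}
By \eqref{eq:R} and \eqref{eq:F}, each $R_r^{[k]}$ is a linear combination of words of degree $k$. The same then holds for $X^{[k]}$, for every $X\in\cA$.

\begin{lemma}\label{l:count}
A word of degree $k$ with a non-zero diagonal entry involves at most $k$ indices.
\end{lemma}
\begin{proof}
Divide the degree of each letter equally among the indices it involves. Suppose an involved index $i$ receives less than $1$ in total. Then it occurs in exactly one letter, and this letter is $\zeta_c(x_{ij})$ or $\zeta_c(x_{ji})$ with $c\ne0$. The word then changes the colour of $i$, and its diagonal entries vanish.
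\end{proof}

\begin{thm}\label{t:limit}
{\em (i)} We have $e_{a,j}=O(\ep^j)$.

{\em (ii)} The $n$ operators $Q_{a,j}=e_{a,j}^{[j]}$ $(1\le j\le n_a)$ commute pairwise. They commute with permutations of the variables, preserve $A[[p]]$, and satisfy $Q_{a,j}=E_\bn Q_{a,j}E_\bn$.

{\em (iii)} The operator $Q_{a,j}$ has order $j$. Its symbol is diagonal, and its entry at $\ba$ is the $j$th elementary symmetric function of $\{\xi_i\mid a_i=a\}$.

{\em (iv)} With $Q_{a,0}=E_\bn$, the polynomial $Q_a(v)=\sum_j(-1)^jQ_{a,j}v^{n_a-j}$ is given by
\begin{equation}\label{eq:Q}
Q_a(v)=\prod_{b\ne a}(1-\om^{b-a})^{-n_b}\ \lim_{\ep\to0}\ \ep^{-n_a}R\Big(\frac{\om^{-a}}{1+\ep v}\Big)\Pi .
\end{equation}
\end{thm}
\begin{proof}
(i) Expand every factor $F(x_{ij})$ and $e^{\ep\nabla_i}$ in \eqref{eq:R}. A choice of non-constant terms in some of these factors gives a word $w$. Let $J$ be the set of indices involved in $w$. This choice occurs in the summand $I$ exactly when $I\cap J$ is a prescribed subset $J_1$ of $J$. Summing over $I$, we see that its contribution to $E_\ba R(u)$ is a constant multiple of
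\begin{equation}\label{eq:term}
\ep^{\deg w}\prod_{i\in J_1}(-u\om^{a_i})\prod_{i\notin J}(1-u\om^{a_i})\ E_\ba w .
\end{equation}

Fix $v\in\C$, substitute $u=\om^{-a}/(1+\ep v)$, and put $X=R(u)\Pi$. Then $1-u\om^a=O(\ep)$. The entry $X_{\ba\ba}$ is a sum of products of \eqref{eq:term} with terms $\ep^{\deg w'}w'E_\ba$ coming from $\Pi$. Put $k=\deg ww'$. By Lemma \ref{l:count} such a product vanishes unless $|J|\le k$. In that case at least $n_a-k$ indices of colour $a$ lie outside $J$. So every product is $O(\ep^{n_a})$, and $X_{\ba\ba}=O(\ep^{n_a})$.

Let $Z=X^{[k]}$ be the first non-zero coefficient of $X$. Since $X=\Pi X\Pi$, we have $Z=E_\bn ZE_\bn$. Since $X$ commutes with every $e_{b,1}$, the operator $Z$ commutes with every $M_b$. By Lemma \ref{l:diag} it has a non-zero diagonal entry. Hence $k\ge n_a$, that is, $X=O(\ep^{n_a})$.

For our value of $u$ the factors of \eqref{eq:fact} with colour $b\ne a$ are invertible in $\Pi\cD[[\ep]]\Pi$. The factor with colour $a$ equals
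\begin{equation}\label{eq:factor}
(1+\ep v)^{-n_a}\sum_j(-1)^j(\ep v)^{n_a-j}e_{a,j}.
\end{equation}
It is therefore $O(\ep^{n_a})$ for every $v$, which proves (i).

(ii) These properties are inherited from the $e_{a,j}$.

(iii) Consider the series $X$ such that $X^{[k]}$ has order at most $k$ for all $k$. They form a closed subalgebra containing $\cA$. Keeping the part of order $k$ in each $X^{[k]}$ defines a continuous homomorphism from it to series of symbols. This homomorphism takes $R(u)$ to $\prod_i(1-uT_ie^{\ep\xi_i})$. By the uniqueness in Hensel's lemma it takes $\Pi$ to $E_\bn$. For the same reason the image of $e_{a,j}$ is diagonal, and its entry at $\ba$ is the $j$th elementary symmetric function of $\{e^{\ep\xi_i}-1\mid a_i=a\}$. Take the coefficient of $\ep^j$.

(iv) This follows from \eqref{eq:fact} and \eqref{eq:factor}.
\end{proof}

\subsection{The Hamiltonian}
Note that $Q_{a,1}=M_a$. We put $Q_{a,j}=0$ for $j>n_a$.

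\begin{thm}\label{t:H}
There is a constant $C_\bn(p)$ such that
\[
\sum_a\big(Q_{a,1}^2-2Q_{a,2}\big)=\big(H+C_\bn(p)\big)E_\bn .
\]
\end{thm}
\begin{proof}
Denote the left-hand side by $S$. We first find its diagonal entries. Take the coefficient of $\ep^2$ in the entry $(\ba,\ba)$ of \eqref{eq:fact2}. By Theorem \ref{t:limit}(i), the two operators
\[
\frac{R^{[2]}(u)+R^{[1]}(u)\Pi^{[1]}}{d(u)},\qquad
\sum_a\big(g_ae_{a,1}^{[2]}+g_a^2Q_{a,2}\big)+\sum_{\{a,b\},\,a\ne b}g_ag_bM_aM_b
\]
have the same entry at $(\ba,\ba)$. We compare their double poles at $u=\om^{-a}$. By \eqref{eq:R1} the term with $\Pi^{[1]}$ has only simple poles.

In $R^{[2]}$, a product $F_1(x_{ij})\nabla_k$ changes the colour of some index. So does a product of two factors $F_1$ attached to different pairs. Hence
\[
\frac{R^{[2]}(u)_{\ba\ba}}{d(u)}=\Big(\sum_{i<j}g_{a_i}g_{a_j}\nabla_i\nabla_j+\frac12\sum_ig_{a_i}\nabla_i^2+\sum_{i\ne j}g_{a_i}(1-g_{a_j})\overline F_2(x_{ij})\Big)E_\ba ,
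\]
where $\overline F_2$ is the part of $F_2$ invariant under $x\mapsto\om x$. By \eqref{eq:F12} and Lemma \ref{l:ell},
\[
\overline F_2=\frac{\ka^2}2\sum_{c\ne0}\zeta_c\zeta_{-c}+\frac{\ka+\ka^2}2\,\zeta_0'=\frac{\ka(\beta+1)}2\,\zeta_0'+\mathrm{const}.
\]
Therefore
\[
(Q_{a,2})_{\ba\ba}=\sum_{i<j:\ a_i=a_j=a}\Big(\nabla_i\nabla_j-\ka(\beta+1)\zeta_0'(x_{ij})+\mathrm{const}\Big)E_\ba .
\]

By Proposition \ref{p:M}, the entry $(M_a^2)_{\ba\ba}$ consists of $(\sum_{a_i=a}\nabla_i)^2$ and one further term for each pair $i<j$ with exactly one index of colour $a$. With $c=a_j-a_i$ this term is
\[
-\ka^2(\zeta_c\zeta_{-c})(x_{ij})=\ka\beta\,\zeta_0'(x_{ij})+\mathrm{const}.
\]
Now sum over $a$. The coefficient of $\zeta_0'(x_{ij})$ in $S_{\ba\ba}$ is $2\ka(\beta+1)$ if $a_i=a_j$, and $2\ka\beta$ otherwise. The constant attached to a pair depends only on its two colours, so the total constant depends only on $\bn$ and $p$. Thus the diagonal entries of $S$ are those stated.

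Let $Z$ be the off-diagonal part of $S$. We have $[S,M_a]=0$, and $[S-Z,M_a]$ has order at most $1$. By Lemma \ref{l:diag} the order of $Z$ cannot be positive. For $\bb\ne\ba$ the part of order $1$ in $[S,M_a]_{\bb\ba}=0$ now reads
\[
\big(\xi_a(\bb)-\xi_a(\ba)\big)Z_{\bb\ba}=2\sum_k\xi_k\,[\p_k,(M_a)_{\bb\ba}].
\]
So $Z_{\bb\ba}=0$ unless $\bb$ is obtained from $\ba$ by exchanging some $a_i\ne a_j$. In that case
\[
\xi_a(\bb)-\xi_a(\ba)=\big([b_i=a]-[b_j=a]\big)(\xi_i-\xi_j),
\]
and Proposition \ref{p:M} gives $Z_{\bb\ba}=2\ka\,\zeta'_{a_j-a_i}(x_{ij})E_\ba$. This agrees with \eqref{eq:H}.
\end{proof}

\subsection{Maximality}
The next proof is a matrix form of the symbol argument of Berezin; compare \cite{OS}.

\begin{prop}\label{p:max}
Fix $p$. Let $Z=E_\bn ZE_\bn\in\cD$ commute with $H$, with all $M_a$, and with permutations of the variables. Then $Z$ is a polynomial in the $Q_{a,j}$.
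\end{prop}
\begin{proof}
The symbol of $Z$ is diagonal by Lemma \ref{l:diag}. Since $[H,Z]=0$, its entries satisfy $\sum_i\xi_i\p_i\sigma_\ba(x,\xi)=0$. Take $\xi$ real, with rationally independent coordinates. Then $\sigma_\ba(\cdot,\xi)$ is invariant under a dense subgroup of $\T^n$, and so is constant. Such $\xi$ are dense in $\mathbf R^n$, so $\sigma_\ba$ does not depend on $x$.

By permutation invariance one entry $\sigma_\ba$ determines the others, and it is symmetric in the variables of each colour. By Theorem \ref{t:limit}(iii) some polynomial in the $Q_{a,j}$ has the same symbol. Subtract it and use induction on the order.
\end{proof}

\section{Elliptic Jack($\gl_N$) polynomials as eigenvectors of the commutative algebra}

Let $R(u;\la)$ be the eigenvalue of $R(u)$ on $\Delta_p\cP_\la(q,t)$.

\begin{thm}\label{t:P}
Let $\la$ have the weight $\bn$, and let $q,t$ be given by \eqref{eq:qt}.

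{\em (i)} All coefficients of $\cP_\la(q,t)$ are regular at $\ep=0$. Denote the limit by $\cP_\la^{(\gamma,N)}\in\Lambda[[p]]$.

{\em (ii)} The series $\Delta_p\cP_\la^{(\gamma,N)}$ lies in $E_\bn A[[p]]$. It is an eigenvector of all $Q_{a,j}$ and of $H$. Up to a scalar it is the only joint eigenvector in this space that reduces to $X_\la$ at $p=0$.

{\em (iii)} The eigenvalue of $Q_a(v)$ is
\begin{equation}\label{eq:Qeig}
\prod_{b\ne a}(1-\om^{b-a})^{-n_b}\ \lim_{\ep\to0}\ \ep^{-n_a}R\Big(\frac{\om^{-a}}{1+\ep v};\la\Big),
\end{equation}
where the limit is taken in each order of $p$. At $p=0$ it equals $\prod_{i:\,k_i\equiv a}(v-\eta_i)$.
\end{thm}
\begin{proof}
First let $p=0$. By Proposition \ref{p:U}, the vector $\Delta_0P_\mu(q,t)$ lies in $A[[\ep]]$. By \eqref{eq:eig0} it is an eigenvector of $\cA$. The idempotent $\Pi$ acts on it by $1$ if $\mu$ has the weight $\bn$, and by $0$ otherwise. In the first case, uniqueness of the factorization shows that $e_{a,j}$ acts by the $j$th elementary symmetric function of $\{e^{\ep\eta_i}-1\mid k_i\equiv a\}$, where $k_i,\eta_i$ are those of $\mu$. Hence
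\begin{equation}\label{eq:Q0}
Q_a(v)|_{p=0}\,X_\mu=\prod_{i:\,k_i\equiv a}(v-\eta_i)\cdot X_\mu .
\end{equation}
These eigenvalues, taken for all $a$, determine $\mu$.

By Theorem \ref{t:limit}(i), for any complex numbers $c_0,c_{a,j}$ the operator
\[
Y=c_0(1-\Pi)+\sum_{a}\sum_{j\ge1}c_{a,j}\,\ep^{-j}e_{a,j}
\]
acts on $A[[\ep,p]]$. Modulo $(\ep,p)$ it is diagonal in the basis $\{X_\mu\}$. This basis is countable, so we can choose the constants to make the eigenvalue on $X_\la$ simple.

Solving the eigenvalue equation order by order in $\ep$ and $p$, we obtain an eigenvector $\Psi\in A[[\ep,p]]$ of $Y$ that reduces to $X_\la$. It is unique up to a scalar, and every eigenvector with the same eigenvalue is a multiple of it. The same uniqueness holds after setting $\ep=0$ or $p=0$. Since $\cA$ commutes with $Y$, the vector $\Psi$ is an eigenvector of $\cA$, and $\Pi\Psi=\Psi$.

Normalize $\Psi$ so that $m_\la$ has the coefficient $1$ in $\Delta_p^{-1}\Psi$. Then $\Delta_p^{-1}\Psi$ is a joint eigenvector of the $D_r$ and equals $P_\la(q,t)$ at $p=0$. We claim that it is $\cP_\la(q,t)$. Suppose that the two series agree modulo $p^j$, and let $f$ be the difference of their coefficients at $p^j$. Then $f$ is annihilated, modulo $P_\la(q,t)$, by $D_r|_{p=0}$ minus its eigenvalue on $P_\la(q,t)$, for every $r$. Expand $f$ as an $\ep$-adically convergent sum of the $P_\mu(q,t)$. Their joint eigenvalues are distinct series in $\ep$, so $f$ is a multiple of $P_\la(q,t)$. The normalization gives $f=0$.

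This proves (i). Setting $\ep=0$ and using Theorem \ref{t:H} gives (ii). Statement (iii) follows from \eqref{eq:Q} and \eqref{eq:Q0}.
\end{proof}

We call $\cP_\la^{(\gamma,N)}$ the {\em elliptic Jack($\gl_N$) polynomial}.

\begin{rmk}
Number the colours $1,\dots,N$ and put $s_a=\ka u+a+\ka(n-1)/2$. Compare \eqref{eq:Q0} with the eigenvalues of the Yangian quantum minors $A_m(u;\beta)$ in \cite[Section 7]{U1}. This shows that at $p=0$
\[
A_m(u;\beta)=\prod_{a=1}^m\frac{Q_a(s_a+\ka)}{Q_a(s_a)}
\]
on $E_\bn A$. Thus the $Q_{a,j}$ deform the action of the Gelfand-Zetlin algebra.
\end{rmk}

\begin{eg}
Let $n=N=2$ and $\la=(0,0)$. By \cite[Section 2.2]{LNS} the coefficient of $p$ in $\cP_\la(q,t)$ is
\[
\frac qt\cdot\frac{(1-t)(1-t^2)}{(1-q)(1-qt)}\,(x_{12}+x_{21}).
\]
Hence $\cP_\la^{(\gamma,2)}=1+\frac{2\beta+1}{\beta+1}(x_{12}+x_{21})\,p+O(p^2)$. Solving the eigenvalue equation for the operator $M_1$ of Proposition \ref{p:M} gives the same coefficient.
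\end{eg}

\section{Convergence, orthogonality and completeness}

We keep the weight $\bn$ fixed. Let $\cO$ be the space of skew-symmetric functions $f=E_\bn f$ holomorphic in a neighbourhood of $\T^n$.

\subsection{Adjoint operators}
For real $p$ define an antilinear anti-involution of $\cD$ by
\[
\nabla_i^\dagger=\nabla_i,\qquad T_i^\dagger=T_i^{-1},\qquad f^\dagger(x)=\overline{f(1/\bar x)}.
\]
We have $\zeta_c^\dagger=-\zeta_{-c}$ and $(\zeta_c')^\dagger=\zeta'_{-c}$. So $H^\dagger=H$ by \eqref{eq:H}, and $M_a^\dagger=M_a$ by Proposition \ref{p:M}. By Proposition \ref{p:max}, each $Q_{a,j}^\dagger$ is therefore a polynomial in the operators $Q_{b,l}$.

\begin{lemma}\label{l:O}
Let $Q$ be one of the $Q_{a,j}$.

{\em (i)} For $|p|<1$ the operator $Q$ maps $\cO$ continuously into itself, and depends holomorphically on $p$.

{\em (ii)} For real $p$ and $f,g\in\cO$ we have $\langle Qf,g\rangle_p=\langle f,Q^\dagger g\rangle_p$.
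\end{lemma}
\begin{proof}
(i) Near $\T^n$ the coefficients of $Q$ have poles of bounded order, lying on the hypersurfaces $x_i=\om^mx_j$. After denominators are cleared, regularity of $Qf$ means that finitely many derivatives of a holomorphic function vanish on these hypersurfaces. If $f$ is a Laurent polynomial, they vanish to all orders in $p$ by Theorem \ref{t:limit}(ii), and so identically. A general $f\in\cO$ is the limit of partial sums of its Laurent series, and the vanishing passes to the limit. Division by a fixed denominator is continuous on the holomorphic functions divisible by it.

(ii) For large $\beta$ the weight $W_p^2$ vanishes to high order on these hypersurfaces, and we may integrate by parts. Now $Qf$ and $Q^\dagger g$ are polynomials in $\beta$, and by (i) they lie in $\cO$ for every $\beta>0$. So both sides are real-analytic in $\beta>0$, and the identity holds for all $\beta$.
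\end{proof}

\subsection{Analyticity of eigenfunctions}
Put $\cH=E_\bn\cH_0$. Multiplication by
\[
U_p=W_p/W_0=\prod_{i\ne j}\prod_{m\ge1}(1-p^{Nm}x_{ij}^N)^\beta
\]
is a unitary map $E_\bn\cH_p\to\cH$ for real $p$. Conjugation by $U_p$ replaces $\nabla_i$ with its value at $p=0$. So \eqref{eq:zeta} and \eqref{eq:H} give
\[
U_pHU_p^{-1}=H_0+B(p),\qquad B(p)=\sum_{m\ge1}\frac{mp^m}{1-p^m}B_m,\qquad H_0=H|_{p=0}.
\]
Here $B_m$ is a symmetric operator composed of the $E_\ba$ and the monomials $x_{ij}^{\pm m}$. Its norm is bounded independently of $m$.

By Theorem \ref{t:H} and \eqref{eq:Q0}, the operator $H_0$ is diagonal in the orthogonal basis $\{X_\la\}$, with eigenvalues $\sum_i\eta_i^2-C_\bn(0)$. Its closure, again denoted by $H_0$, is self-adjoint with compact resolvent. By Lemma \ref{l:O}(i) its domain contains $\cO$, where it acts as the differential operator.

\begin{lemma}\label{l:an}
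Let $\varphi(p)\in\cH$ and $\nu(p)\in\C$ be holomorphic near $p_0\in(-1,1)$, and suppose $(H_0+B(p))\varphi=\nu\varphi$. Then $\varphi$ is a holomorphic function of $(x,p)$ near $\T^n\times\{p_0\}$.
\end{lemma}
\begin{proof}
We use exponential weights, in the manner of Combes and Thomas. Let $A_s\subset E_\bn A$ consist of the polynomials with all exponents in $[-s,s]$. By triangularity it is spanned by some of the $X_\la$. Write $f\in\cH$ as $\sum_sf_s$ with $f_s\in A_s\ominus A_{s-1}$. For $\delta>0$ let $\cH^\delta$ be the space with the norm $(\sum_se^{2\delta s}\|f_s\|^2)^{1/2}$.

By Bernstein's inequality, $|f_s|$ exceeds half of its maximum on a cube in $\T^n$ with side proportional to $1/(s+1)$. The integral of $W_0^2$ over such a cube is bounded below by a fixed power of the side. Hence $\max_{\T^n}|f_s|\le C(s+1)^C\|f_s\|$. On the domain $|\log|x_i||\le\delta/2n$ the maximum is larger by at most the factor $e^{\delta s/2}$. So $\cH^\delta$ embeds continuously into the functions holomorphic near $\T^n$.

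The operator $B_m$ is symmetric and maps $A_s$ into $A_{s+m}$. It therefore changes $s$ by at most $m$, and its norm on $\cH^\delta$ is at most $(2m+1)e^{\delta m}\|B_m\|$. Choose $\delta$ with $e^\delta|p_0|<1$. Then $B(p)$ is bounded and holomorphic near $p_0$ on both $\cH$ and $\cH^\delta$.

Let $\pi$ be the projection onto $A_s^\perp$. For large $s$ the operator $K(p)=(H_0-\nu)^{-1}\pi B(p)$ has norm less than $\frac12$ on both spaces, for $p$ near $p_0$. The eigenvalue equation gives $(1+K)\varphi=(1-\pi)\varphi$. The right-hand side lies in the finite-dimensional space $A_s$. The Neumann series now shows that $\varphi(p)$ is holomorphic with values in $\cH^\delta$.
\end{proof}

\subsection{The eigenbasis}

\begin{thm}\label{t:basis}
Let $\beta>0$.

{\em (i)} Each series $\cP_\la^{(\gamma,N)}$ converges near $\T^n$ for small $|p|$. After multiplication by a non-zero function of $p$, the function $\Delta_p\cP_\la^{(\gamma,N)}$ continues to a function $\Psi_\la(x;p)$ holomorphic near $\T^n\times(-1,1)$.

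{\em (ii)} The factors can be chosen so that $\{\Psi_\la\}$ is an orthonormal basis of $\cH_p$ for every $p\in(-1,1)$.

{\em (iii)} Each $\Psi_\la$ is an eigenfunction of $H$ and of all $Q_a(v)$. The eigenvalues of $Q_a(v)$ are the analytic continuations of \eqref{eq:Qeig}. The joint spectrum is simple for all $p$ outside a countable set.
\end{thm}
\begin{proof}
We use the theorem of Rellich and Kato \cite[Chapter VII, Theorem 3.9]{K}. It applies to a self-adjoint holomorphic family with constant domain and compact resolvent, defined near a real interval. It states that the family has eigenvalues and eigenvectors which are analytic on the whole interval and give an orthonormal basis at each point.

Apply it to $H_0+B(p)$ on $(-1,1)$. Group together the eigenvectors whose eigenvalues coincide identically in $p$. Each group is finite; let $\mathcal E(p)$ be its span. By Lemma \ref{l:an} we have $\mathcal E(p)\subset\cO$.

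For $p$ outside a countable set, $\mathcal E(p)$ is a full eigenspace. It is then invariant under the operators $U_pQ_{a,j}U_p^{-1}$, by Lemma \ref{l:O}(i) and Theorem \ref{t:H}. By continuity it is invariant for all $p$. These operators act on $\mathcal E(p)$ by commuting real-analytic matrices. By Lemma \ref{l:O}(ii) the adjoint matrices are polynomials in them. So their Hermitian and skew-Hermitian parts all commute.

Apply the theorem of Rellich and Kato to these parts one after another, grouping identical eigenvalues each time. We obtain joint eigenvectors $\varphi_s(p)$, analytic on $(-1,1)$, which form an orthonormal basis of $\cH$ for each $p$. They are holomorphic in $(x,p)$ by Lemma \ref{l:an}.

The vector $\varphi_s(0)$ is an eigenvector of $H_0$, so it lies in $A$. By \eqref{eq:Q0} it is a multiple of some $X_\la$. Completeness at $p=0$ shows that $s\mapsto\la$ is a bijection onto the sequences of weight $\bn$. Put $\Psi_\la=U_p^{-1}\varphi_s$.

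The Taylor coefficients of $B(p)$ preserve $E_\bn A$. Also $(H_0-\nu)f\in A$ implies $f\in A$, because $H_0$ is diagonal with finite multiplicities. By induction, all Taylor coefficients of $\varphi_s$ at $p=0$ lie in $A$. The same holds for $\Psi_\la$. By Theorem \ref{t:P}(ii) its Taylor series is $c(p)\Delta_p\cP_\la^{(\gamma,N)}$ with $c(0)\ne0$. The series $c(p)$ converges, since it is a Laurent coefficient of $\Delta_p^{-1}\Psi_\la$.

Taking all weights $\bn$ together, we obtain (i), (ii) and the first two statements of (iii). The joint eigenvalues are analytic in $p$ and distinct at $p=0$. This gives the last statement.
\end{proof}

\section{Other twists and the periodic model}\label{s:twist}

Now let $V$ have any dimension $N'$, and let $G=\exp(2\pi\sqrt{-1}\,\Phi)$ with $\Phi$ real and diagonal. Put
\[
e_\Phi=\exp\Big(2\pi\sqrt{-1}\sum_k\Phi_ky_k/L\Big),\qquad
W_0=\prod_{i<j}\big|2\sin\big(\pi(y_i-y_j)/L\big)\big|^\beta ,
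\]
where $\Phi_k$ acts on the $k$th factor. We consider $\overline H$ on the functions $\psi=W_0e_\Phi f$, where $f$ is an antisymmetric trigonometric polynomial of period $L$ with values in $V^{\otimes n}$. The {\em energy levels} in a weight subspace are the min-max values of $\langle\psi,\overline H\psi\rangle/\|\psi\|^2$ on this domain.

\begin{prop}\label{p:twist}
{\em (i)} Suppose $G^N=1$ and the eigenvalues $\om^a$ $(a\in S)$ of $G$ are distinct. Put $p=e^{-2\pi\ell/NL}$. Then the $\Psi_\la$ such that every $k_i$ lies in $S$ modulo $N$ give, through \eqref{eq:psi}, a complete orthogonal eigenbasis of $\overline H$. The energy levels are the corresponding eigenvalues.

{\em (ii)} Every energy level is a continuous function of $\Phi$. In particular, the levels of the periodic model are the limits as $N\to\infty$ of the levels in {\em (i)} with $S=\{1,\dots,N'\}$.
\end{prop}
\begin{proof}
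(i) The model is the restriction of the $N$-component model to the weights with $n_a=0$ for $a\notin S$. Apply Lemma \ref{l:gauge} and Theorem \ref{t:basis}. In each such weight, the domain above corresponds to $E_\bn A\subset\cH$, which is a core for $H_0+B(p)$.

(ii) Put $\chi=e_\Phi f$. Integration by parts gives
\[
\langle\psi,\overline H\psi\rangle=\int W_0^2\Big(\frac12\sum_k\Big|\frac{\p\chi}{\p y_k}\Big|^2+\frac\beta2\sum_{i<j}\frac{|(1+P_{ij})\chi|^2}{(y_i-y_j)^2}+(f,B_\Phi f)\Big).
\]
In the term $(i,j)$ the coordinate $y_i$ is translated by a multiple of $L$ so that $|y_i-y_j|\le L/2$. The matrix function $B_\Phi$ is bounded, and is locally Lipschitz in $\Phi$ in the supremum norm. We have
\begin{align*}
e_\Phi^{-1}\frac{\p\chi}{\p y_k}&=\frac{\p f}{\p y_k}+\frac{2\pi\sqrt{-1}}L\Phi_kf,\\
e_\Phi^{-1}P_{ij}e_\Phi&=e^{-2\pi\sqrt{-1}(\Phi_i-\Phi_j)(y_i-y_j)/L}P_{ij}.
\end{align*}
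So, for fixed $f$, replacing $\Phi$ with a nearby $\Phi'$ changes each of $|\p\chi/\p y_k|$ and $|(1+P_{ij})\chi|/|y_i-y_j|$ by at most $C|\Phi-\Phi'|\,|f|$. The quadratic form then changes by at most
\[
C|\Phi-\Phi'|\big(\langle\psi,\overline H\psi\rangle+C\|\psi\|^2\big),
\]
while $\|\psi\|$ does not change. The min-max values are therefore continuous.
\end{proof}

\end{document}
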